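\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Field}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\CSP}{\textnormal{\textsc{CSP}}}
\newcommand{\IMP}{\textnormal{\textsc{IMP}}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Majority}{\mathsf{Majority}}
\newcommand{\Minority}{\mathsf{Minority}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Research Question}
\newtheorem{definition}{Definition}[section]

\title{A Short Proof of the Dichotomy for the Ideal Membership Problem Over the Boolean Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

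\begin{document}
\maketitle

\begin{abstract}
The Ideal Membership Problem for a constraint language asks whether a polynomial vanishes on every solution of a set of constraints. Mastrolilli's dichotomy [SODA, 2019], completed with Bharathi, states that for a Boolean language closed under Min, Max, Majority or Minority the problem is solvable in $n^{O(d)}$ time in degree $d$, and that it is coNP-complete for every other Boolean language.

We prove the four tractable cases together in about one page. After an affine change of each variable, the set of solutions is closed under coordinatewise multiplication. Dedekind's lemma on characters then reduces membership to collecting like terms. The argument works over any field, except for Minority in characteristic two, where a linear substitution suffices. We include the hardness reduction, which takes one paragraph.

The same observation gives an explicit formula for the reduced Gr\"obner basis, as needed in applications to Sum-of-Squares proofs.
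\end{abstract}

\section{Introduction}

Let $\Field$ be a field. In the \textsc{Ideal Membership Problem} ($\IMP$) one receives an ideal of $\Field[x_1,\ldots,x_n]$ together with a polynomial, and must tell whether the ideal contains the polynomial. For ideals presented by arbitrary rational generators this task is EXPSPACE-complete~\cite{Mayr89,MM82}.

The ideals of combinatorial optimization are more special: they consist of the polynomials that vanish on a set of feasible $0/1$ points. Their low-degree parts matter for the \emph{Sum-of-Squares} proof system. O'Donnell~\cite{OD17} showed that a proof of low degree may need coefficients with exponentially many bits, and Raghavendra and Weitz~\cite{RW17} gave a criterion excluding this, whose main hypothesis is that ideal membership has low-degree certificates. The low-degree part of the ideal is also what one needs to write down a Theta Body relaxation~\cite{GPT10}.

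With these applications in view, Mastrolilli~\cite{M21} classified the Boolean constraint languages for which bounded-degree membership is tractable. They are the languages closed under $\Min$, $\Max$, $\Majority$ or $\Minority$. For the first three operations his proof follows a run of Buchberger's algorithm. An Interlacing Lemma selects a normal form for each $S$-polynomial, and case analyses show that a two-term shape survives the run. The $\Minority$ case is due to Bharathi and Mastrolilli~\cite{BM20}, who convert a Gr\"obner basis from one monomial order to another.

Other proofs have since appeared for individual cases. Bulatov and Rafiey~\cite{BR22} treat linear equations modulo a prime by moving the domain to the roots of unity, where a Gr\"obner basis can be written down. Bortolotti, Mastrolilli and Vargas~\cite{BMV25} construct Polynomial Calculus derivations for semilattice and dual discriminator languages. For $\Min$-closed systems, Mastrolilli~\cite{M26} groups monomials by the closure of their supports and proves that the resulting functions are linearly independent.

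A proof that covers all four operations at once is contained in the recent finite-domain dichotomy of Rafiey, Soleymani and Jaillet~\cite{RSJ26}, over $\mathbb{Q}$. They extend a cyclic polymorphism of prime arity $p$ to a multilinear map, and argue modulo $p$ in an integer lattice to obtain a distributive law for absorbing subspaces. This law lets them reconstruct the span of the evaluation vectors of the solutions from its local projections. Their theorem is much more general than the Boolean one, and it is natural to ask how little is needed on two elements.

\begin{question}\label{q}
Is there one elementary reason for the tractability of all four Boolean cases?
\end{question}

\paragraph{This paper:}
We answer Question~\ref{q} by observing that \emph{each of the four operations yields ordinary multiplication}. If the operation is ternary, fix one of its arguments to be a solution. In every coordinate one is left with AND, OR, XOR or XNOR, and each of these is multiplication on $\{0,1\}$ or on $\{\pm1\}$ once the two values are renamed. Monomials in the renamed variables are therefore characters of the solution set, and distinct nonzero characters are linearly independent. The proof uses no Gr\"obner bases, closure operators or subspace lattices. Apart from satisfiability tests, the algorithm just expands the input polynomial and adds up coefficients.

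The ingredients are known, and our contribution is to see that together they give the whole tractable side. The independence of characters is due to Dedekind and Artin (see~\cite[Ch.~VI, \S4]{Lang}). It is the classical way to obtain binomial equations for diagonal groups and monoids, and Liu and Meng~\cite[\S4.3]{LM26} use it as an identity test in counting CSP. Fixing an argument of $\Majority$ is the algebraic form of the folklore fact that a satisfiable 2-CNF formula is renamable Horn (see~\cite[\S1.5]{AK20}). The $\pm1$ encoding was applied to the $\IMP$ in~\cite{BR22}. Testing two-term polynomials by satisfiability, and cancelling monomials in pairs, go back to~\cite[Section~5]{M21}. For $\Min$, our classes of monomials are those of~\cite{M26}.

\subsection{Main Results}

Let $\Gamma$ be a finite set of Boolean relations and let $\Cc$ be an instance of $\CSP(\Gamma)$ on variables $x_1,\ldots,x_n$. We write $\Sol(\Cc)\subseteq\{0,1\}^n$ for its set of solutions. The \emph{combinatorial ideal} $\I_\Cc$ consists of the polynomials in $\Field[x_1,\ldots,x_n]$ that are zero at every point of $\Sol(\Cc)$.

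\begin{definition}
An input of $\IMP_d(\Gamma)$ is an instance $\Cc$ of $\CSP(\Gamma)$ and a polynomial $f$ of degree at most $d$. The question is whether $f\in\I_\Cc$.
\end{definition}

For $d=0$ this is unsatisfiability, classified by Schaefer~\cite{Sch78}. The next two theorems cover every $d\ge1$. Call $\Gamma$ a \emph{Schaefer language} if one of the operations $\Min$, $\Max$, $\Majority$, $\Minority$ preserves all of its relations.

\begin{theorem}[\cite{M21,BM20}]\label{th:easy}
If $\Gamma$ is a Schaefer language, then $\IMP_d(\Gamma)$ is solvable in $n^{O(d)}$ time for every $d\ge1$, over every field.
\end{theorem}

\begin{theorem}[\cite{M21,BM26}]\label{th:hard}
If $\Gamma$ is not a Schaefer language, then $\IMP_d(\Gamma)$ is coNP-complete for every $d\ge1$.
\end{theorem}

In~\cite{M21} hardness is obtained in degree $0$, $1$ or $2$, depending on the unary polymorphisms of $\Gamma$. Bortolotti and Mastrolilli~\cite{BM26} showed that degree $1$ always suffices. Our proof of Theorem~\ref{th:hard} uses the standard gadget for removing constants~\cite{BJK05,BR22} and amounts to the two-element case of the reduction in~\cite{RSJ26}; we claim no novelty for it. The two theorems give the full dichotomy.

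\begin{corollary}
Let $\Gamma$ be a finite Boolean constraint language. If $\Gamma$ is a Schaefer language, then $\IMP_d(\Gamma)$ is solvable in $n^{O(\max(d,1))}$ time for all $d\ge0$. If it is not, then already $\IMP_1(\Gamma)$ is coNP-complete.
\end{corollary}

\subsubsection{Some Applications}

The consequences for Sum-of-Squares proofs and Theta Bodies drawn in~\cite{M21} rest on the following constructive form of Theorem~\ref{th:easy}, which our method also gives.

\begin{corollary}\label{cor:gb}
For a Schaefer language and $d\ge1$, the elements of degree at most $d$ of the reduced Gr\"obner basis of $\I_\Cc$, in graded lexicographic order, can be listed in $n^{O(d)}$ time.
\end{corollary}

We recover as well the two-term shape of this basis, its degree bound for $\Majority$, and the algorithm of~\cite{M21} for sparse polynomials.

\paragraph{Paper Structure:}
Section~\ref{sect:background} fixes notation and states Schaefer's theorem, the only outside result used for the dichotomy. Theorem~\ref{th:easy} is proved in Section~\ref{sect:easy} and Theorem~\ref{th:hard} in Section~\ref{sect:hard}. Section~\ref{sect:gb} contains the applications and is not needed for either theorem.

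\section{Background and Notation}\label{sect:background}

\subsection{Constraint Satisfaction and Polymorphisms}

An instance of $\CSP(\Gamma)$ is a set of constraints $R(x_{i_1},\ldots,x_{i_k})$ with $R\in\Gamma$; variables may repeat. An operation on $\{0,1\}$ \emph{preserves} $R$ if applying it coordinatewise to tuples of $R$ always gives a tuple of $R$. It is a \emph{polymorphism} of $\Gamma$ if it preserves every $R\in\Gamma$, and it then preserves every set $\Sol(\Cc)$. The operations $\Min$ and $\Max$ are $\wedge$ and $\vee$. The value of $\Majority(u,v,w)$ is the bit that occurs at least twice, and $\Minority(u,v,w)=u\oplus v\oplus w$.

Let $\Gamma^*=\Gamma\cup\{\{0\},\{1\}\}$. Thus an instance of $\CSP(\Gamma^*)$ may also \emph{pin} variables to given values.

\begin{theorem}[Schaefer~\cite{Sch78}; see also~\cite{Chen09}]\label{th:schaefer}
Let $\Gamma$ be a finite Boolean language. Then $\CSP(\Gamma^*)$ is solvable in polynomial time if $\Gamma$ is a Schaefer language, and is NP-complete otherwise.
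\end{theorem}

For a Schaefer language we can therefore decide in polynomial time whether a partial assignment extends to a solution of $\Cc$. We call this an \emph{extension test}.

\subsection{Polynomials and Running Times}

We assume $n\ge2$. The language is fixed, so an instance has $n^{O(1)}$ constraints. Constants in the $O$-notation depend on $\Gamma$ only. A polynomial is given as a list of monomials with coefficients, and there are at most $(n+1)^d$ monomials of degree at most $d$.

A field operation counts as one step. Over $\mathbb{Q}$ our algorithm only forms linear combinations of the input coefficients, with multipliers of $O(d\log n)$ bits, so counting bit operations adds a factor polynomial in the input length. Statements about coNP refer to coefficients for which $f$ can be evaluated at a Boolean point in polynomial time, such as rational ones.

\section{The Ideal Membership Problem: Tractability}\label{sect:easy}

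\subsection{Overview of the Proof of Theorem~\ref{th:easy}}

Call $V\subseteq\Field^n$ \emph{multiplicative} if $ab=(a_1b_1,\ldots,a_nb_n)\in V$ for all $a,b\in V$. Two monomials are \emph{equivalent}, written $m\sim m'$, if they agree at every point of $V$. A monomial, or its equivalence class, is \emph{null} if it is zero on all of $V$.

Lemma~\ref{lem:cancel} describes the polynomials that vanish on a multiplicative set in terms of these classes. Lemma~\ref{lem:encode} makes $\Sol(\Cc)$ multiplicative. It then remains to find the classes, which extension tests do.

\subsection{The Cancellation Lemma}

\begin{lemma}[Dedekind]\label{lem:cancel}
A polynomial vanishes on a multiplicative set $V$ if and only if its coefficients sum to zero on each non-null class of monomials.
\end{lemma}

\begin{proof}
On $V$ the polynomial equals a linear combination of non-null, pairwise inequivalent monomials, whose coefficients are the class sums. So it suffices to show that such monomials are linearly independent as functions on $V$. If they are not, take a shortest relation $c_1m_1+\dots+c_km_k=0$ on $V$, with all $c_j\ne0$. Since $m_1$ is not null, $k\ge2$. Choose $b\in V$ with $m_1(b)\ne m_k(b)$. For every $a\in V$ we have $ab\in V$ and $m_j(ab)=m_j(a)m_j(b)$, so
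\[
0=\sum_{j=1}^k c_jm_j(ab)-m_k(b)\sum_{j=1}^k c_jm_j(a)
 =\sum_{j=1}^{k-1}c_j\bigl(m_j(b)-m_k(b)\bigr)\,m_j(a).
\]
This relation is shorter and its first coefficient is nonzero, a contradiction.
\end{proof}

\subsection{The Four Operations}

\begin{lemma}\label{lem:encode}
Let $S\subseteq\{0,1\}^n$ be preserved by $p\in\{\Min,\Max,\Majority,\Minority\}$, and let $s\in S$. Define $y=(y_1,\ldots,y_n)$ by the last column of the table below. Then $V=\{y(a)\mid a\in S\}$ is multiplicative.
\end{lemma}

\begin{center}
\begin{tabular}{l|c|c}
case & $(a\circ b)_i$ & $y_i$\\ \hline
$\Min$, or $\Majority$ with $s_i=0$ & $a_i\wedge b_i$ & $x_i$\\
$\Max$, or $\Majority$ with $s_i=1$ & $a_i\vee b_i$ & $1-x_i$\\
$\Minority$ with $s_i=0$ & $a_i\oplus b_i$ & $1-2x_i$\\
$\Minority$ with $s_i=1$ & $a_i\oplus b_i\oplus1$ & $2x_i-1$
\end{tabular}
\end{center}

\begin{proof}
For $a,b\in S$ put $a\circ b=p(a,b)$ if $p$ is binary, and $a\circ b=p(a,b,s)$ if $p$ is ternary. Then $a\circ b\in S$, and its $i$-th coordinate is given in the middle column. In each row $y_i(a\circ b)=y_i(a)\,y_i(b)$.
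\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{th:easy}]
Let $p$ be one of the four operations that is a polymorphism of $\Gamma$. If $\Cc$ has no solution, accept. Otherwise find a solution $s$ with $n$ extension tests, and apply Lemma~\ref{lem:encode} to $S=\Sol(\Cc)$. Leave aside for now the case where $p=\Minority$ and $\Field$ has characteristic $2$. In all other cases the substitution $x\mapsto y$ is invertible, and we proceed as follows.
\begin{enumerate}
\item Rewrite $f$ in the variables $y_i$. The degree is unchanged, and each monomial produces at most $2^d$ terms.
\item Sort the $y$-monomials of degree at most $d$ into classes. Two of them involve at most $2d$ variables. They are equivalent exactly when no assignment to these variables on which they differ extends to a solution, and this takes at most $4^d$ extension tests. Null monomials are found by the same comparison with $0$.
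\item Accept if and only if the coefficients of $f$ sum to zero on each non-null class.
\end{enumerate}
This is correct by Lemma~\ref{lem:cancel}, and it takes $n^{O(d)}$ time.

In the case left aside, each constraint defines an affine subspace over $\mathrm{GF}(2)\subseteq\Field$, being nonempty and closed under $u\oplus v\oplus w$. Gaussian elimination writes every variable as an affine function of a set of free variables. Substitute these functions in $f$, in $n^{O(d)}$ time. Then $f\in\I_\Cc$ exactly when the result vanishes on the whole Boolean cube, that is, when it becomes the zero polynomial after all positive exponents are lowered to $1$.
\end{proof}

\paragraph{Example: Disequality and parity.}
The constraint $x_1\ne x_2$ is preserved by $\Majority$. For $s=(0,1)$ we get $y_1=x_1$, $y_2=1-x_2$ and $V=\{(0,0),(1,1)\}$. The polynomial $x_1+x_2-1=y_1-y_2$ is accepted because $y_1\sim y_2$. The constraint $x_1\oplus x_2\oplus x_3=0$ is preserved by $\Minority$. For $s=(0,0,0)$ we get $y_i=1-2x_i$, and $x_1+x_2-2x_1x_2-x_3=(y_3-y_1y_2)/2$ is accepted because $y_3\sim y_1y_2$.

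\section{The Ideal Membership Problem: Intractability}\label{sect:hard}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
A solution at which $f$ is nonzero certifies $f\notin\I_\Cc$, so the problem is in coNP. By Theorem~\ref{th:schaefer} it suffices to reduce $\CSP(\Gamma^*)$ to the complement of $\IMP_1(\Gamma)$. Let $\Cc^*$ be an instance of $\CSP(\Gamma^*)$. If some variable is pinned to both values, output any instance with $f=0$. Otherwise take new variables $z_0,z_1$, replace each variable pinned to $c$ by $z_c$, delete the pins, and add the constantly many constraints
\begin{equation}\label{eq:gadget}
R(z_{t_1},\ldots,z_{t_k})\qquad\text{for all }R\in\Gamma\text{ and }(t_1,\ldots,t_k)\in R.
\end{equation}
Call the result $\Cc$ and let $f=z_1-z_0$. The values $(z_0,z_1)=(0,1)$ satisfy~\eqref{eq:gadget}, so $\Cc^*$ is satisfiable exactly when $\Cc$ has a solution with these values. If $\Cc$ has a solution with $(z_0,z_1)=(1,0)$, then~\eqref{eq:gadget} says that negation is a polymorphism of $\Gamma$, and the negated solution has $(z_0,z_1)=(0,1)$. Hence $\Cc^*$ is satisfiable if and only if $\Cc$ has a solution with $z_0\ne z_1$, that is, if and only if $f\notin\I_\Cc$.
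\end{proof}

This completes the proof of the dichotomy.

\section{Gr\"obner Bases and Sparse Polynomials}\label{sect:gb}

Order monomials by the graded lexicographic order. The \emph{multidegree} of a nonzero polynomial is the exponent vector of its largest monomial. Recall from~\cite{CLO15} that the reduced Gr\"obner basis of an ideal has one monic element for each componentwise minimal multidegree occurring in the ideal. It is determined by the condition that no other exponent vector of such an element is a multidegree occurring in the ideal.

\subsection{Truncated Gr\"obner Bases}

Two cases are immediate. If $\Cc$ has no solution, the basis is $\{1\}$. For $\Minority$ in characteristic $2$, it consists of the linear equations in reduced echelon form and of $x_j^2-x_j$ for the free variables $x_j$, because the squarefree monomials in the free variables are independent on $\Sol(\Cc)$. We exclude these cases from now on.

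Write the substitution of Lemma~\ref{lem:encode} as $y_i=\alpha_ix_i+\beta_i$ with $\alpha_i\ne0$. Call an exponent vector $\gamma$, or the monomial $y^\gamma$, \emph{standard} if $y^\gamma$ is the least member of a non-null class. For nonstandard $\gamma$ put
\[
g_\gamma=
\begin{cases}
y^\gamma & \text{if $y^\gamma$ is null},\\
y^\gamma-y^{\gamma'} & \text{otherwise, where $y^{\gamma'}$ is standard and $y^{\gamma'}\sim y^\gamma$}.
\end{cases}
\]
In the variables $y$, the next statement is the usual description of the basis of a binomial ideal (cf.~\cite{ES96}). The point is that the basis stays reduced in the variables $x$.

\begin{proposition}\label{prop:gb}
The reduced Gr\"obner basis of $\I_\Cc$ in the variables $x$ consists of the polynomials $g_\gamma/\alpha^\gamma$, where $\gamma$ ranges over the componentwise minimal nonstandard vectors.
\end{proposition}

\begin{proof}
The expansion of $y^\gamma$ is $\alpha^\gamma x^\gamma$ plus a combination of proper divisors of $x^\gamma$. So a polynomial has the same multidegree in $x$ as in $y$. Every nonstandard $\gamma$ is the multidegree of $g_\gamma\in\I_\Cc$. If a polynomial has standard multidegree $\gamma$, then $y^\gamma$ is the only member of its class that occurs in it, and by Lemma~\ref{lem:cancel} the polynomial is not in $\I_\Cc$. Thus the multidegrees occurring in $\I_\Cc$ are exactly the nonstandard vectors. In particular, divisors of standard monomials are standard. Finally, let $\gamma$ be minimal nonstandard. Each $x$-monomial of $g_\gamma$ other than $x^\gamma$ properly divides $x^\gamma$ or divides $x^{\gamma'}$, so its exponent vector is standard.
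\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gb}]
If $y^\gamma$ has degree at most $d$, then so do its divisors and the least member of its class. The required $g_\gamma$ can therefore be read off from the classes computed in step~2 of the algorithm.
\end{proof}

For $\Min$ and $\Max$ we have $y_i=x_i$ and $y_i=1-x_i$ respectively, and Proposition~\ref{prop:gb} gives the positive and negative two-term bases of~\cite{M21}.

\subsection{The Degree Bound for Majority}

\begin{proposition}
If $\Majority$ is a polymorphism of $\Gamma$, then the reduced Gr\"obner basis of $\I_\Cc$ has degree at most $2$. Hence all of it can be computed in $n^{O(1)}$ time.
\end{proposition}

\begin{proof}
The set $V\subseteq\{0,1\}^n$ contains $y(s)=0$, and it is preserved by $\Majority$ because this operation commutes with negation. We use a standard fact~\cite{BP75}: a minimal partial assignment that does not extend to a point of $V$ has at most two variables. Indeed, if it had three, we could omit each of them in turn, extend, and take the majority of the three extensions.

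Since $y_i^2\sim y_i$, standard monomials are squarefree, and so are minimal nonstandard monomials of degree at least $3$. Suppose $y_A=\prod_{i\in A}y_i$ is minimal nonstandard with $|A|\ge3$. Its divisors of degree at most $2$ are not null, so by the fact $y_A$ is not null. Let $y_B<y_A$ be the standard member of its class.

Write $i\to j$ if $y_i=1$ forces $y_j=1$ on $V$. For $j\in B\setminus A$, setting all of $A$ to $1$ and $j$ to $0$ does not extend, although each of the two parts does. By the fact, $i\to j$ for some $i\in A$. This holds trivially for $j\in A\cap B$, and the same argument applies with $A$ and $B$ exchanged. So for each $i\in A$ there are $j(i)\in B$ and $i'\in A$ with $i'\to j(i)\to i$. If $i'\ne i$, then $y_iy_{i'}\sim y_{i'}$, contrary to the minimality of $y_A$. Hence $y_{j(i)}\sim y_i$. The $y_i$ with $i\in A$ are standard, so the indices $j(i)$ are distinct and $y_{j(i)}\ge y_i$ in the monomial order. This gives $y_B\ge y_A$, a contradiction.
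\end{proof}

\subsection{Sparse Polynomials}

\begin{proposition}
If $\Min$ is a polymorphism of $\Gamma$, then membership in $\I_\Cc$ of a polynomial with $k$ monomials, of any degree, can be decided in $(kn)^{O(1)}$ time. The same holds for $\Max$ and polynomials given by $k$ monomials in the $1-x_i$.
\end{proposition}

\begin{proof}
The input is already written in the variables $y_i$, which take values in $\{0,1\}$, and only its own $k$ monomials need to be sorted. One extension test tells whether a monomial is null. Two monomials differ at a point exactly when all variables of one equal $1$ and some further variable of the other equals $0$. So at most $n$ extension tests compare them.
\end{proof}

\section{Conclusions and Future Directions}

The tractable Boolean languages share one property: after the two values of each variable are renamed, the product of two solutions is a solution. This accounts both for the membership algorithm and for the two-term shape of the Gr\"obner bases.

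Lemma~\ref{lem:cancel} makes no use of the Boolean domain, but Lemma~\ref{lem:encode} does, and our argument does not reprove the finite-domain theorem of~\cite{RSJ26}. It would be interesting to know which languages on larger domains admit a multiplicative encoding, possibly with several coordinates for each variable, and over which fields.

\end{document}
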